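# Geometric Convergence of Bandit Learning in Continuous Games, with a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider continuous games in which each player observes one exact value of its own cost per round and nothing else. For strongly pseudo-monotone games, Huang and Hu obtained the mean-square rate $O(k^{-1+\epsilon})$ after $k$ rounds. We show that under the same assumptions on the game the optimal rate is geometric. Anonymous players with independent private randomness attain $\exp(-\Omega(k/(n\kappa)))$, where $n$ is the total dimension and $\kappa$ is the condition number, provided $\kappa$ is not nearly exponential in $n$. For $\kappa_0\le\kappa\le n^{1/8}$, with $\kappa_0$ an absolute constant, this exponent is optimal up to a constant factor, even for centralized randomized algorithms in strongly monotone games. We also give a rule that uses no constant of the game and converges geometrically almost surely. The main tool is a random test by which a player detects that another player has disturbed its measurement.

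## I. Introduction

In many networked systems an agent can measure the cost it incurs, but cannot differentiate that cost or see what the other agents do. It must then learn by perturbing its action. The difficulty specific to games is that the other agents also perturb their actions, and their experiments enter its measurements. This interference need not vanish at an equilibrium, because a player's cost may remain sensitive to the actions of others.

Bandit algorithms usually average the interference out with decreasing step sizes, which gives polynomial rates. We ask how fast play can converge when the observed costs are exact, as they are in the model of Huang and Hu [1].

*Related Work:* For strongly monotone games, Bravo et al. [2] proved a mean-square rate of $O(k^{-1/3})$. The exponent was improved to $1/2$, up to lower-order factors, in [3]–[5], [7]. With two queries per iteration, Tatarenko and Kamgarpour obtained $O(1/k)$, first under strong monotonicity [5] and then under strong variational stability [6].

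Huang and Hu [1] combined the residual feedback of [9] with single-call extra-gradient methods. They proved almost-sure convergence in pseudo-monotone plus games, an ergodic rate $O(k^{-1/2+\epsilon})$ in monotone games, and the rate $O(k^{-1+\epsilon})$ in strongly pseudo-monotone games. In [8] they extended almost-sure convergence to merely coherent games, using growing batches and a step size tied to the Lipschitz constant. We know of no bound faster than $O(1/k)$ for these classes of games in this feedback model. The polynomial lower bounds of [10] concern noisy evaluations and do not apply here.

Geometric convergence from exact values is known for a single decision maker [11]. It is also routine for labelled players, who can take turns computing finite differences and then run the extra-gradient method [12], [13]. The players in [1] have no labels, so they cannot agree on turns in advance. Recent exact-value lower bounds for smooth minimization and saddle-point problems [22], [23] allow one scalar per query, whereas a round of an $N$-player game returns $N$ scalars.

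*Our Contributions:* First, we give a test that certifies a finite difference against interference, without any bound on how strongly the players affect one another's costs. Second, we use it to obtain a geometric rate with an explicit exponent, and we show that geometric convergence persists when no constant of the game is known. Third, we prove a matching lower bound in high dimension. As by-products, one parameter-free schedule improves all three theorems of [1].

| Reference | Class of games | Squared distance to the solution |
|---|---|---|
| [5], [6], two queries | strongly monotone or stable | $O(1/k)$ |
| [1] | strongly pseudo-monotone | $O(k^{-1+\epsilon})$ |
| Theorem 3, tuned | strongly pseudo-monotone | $\exp\big(-\Omega\big(\frac{k}{\kappa(n+\ln(2n)\ln(2\kappa))}\big)\big)$ |
| Theorem 4, parameter-free | strongly pseudo-monotone | geometric, almost surely |
| Theorem 5, lower bound | strongly monotone, $\kappa_0\le\kappa\le n^{1/8}$ | at least $\kappa^{-O(1)}e^{-O(k/(n\kappa))}$ |

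Several ingredients are borrowed. Our probing schedule is a back-on protocol from contention resolution [14], [15], and collision avoidance is familiar in multi-player bandits [16]. The table of stale partial derivatives in Algorithm 2 follows [17]. The lower bound draws on chain constructions [18], [19] and hidden-path constructions [20], [21].

*Organization:* Section II describes the model and Section III the algorithms. Section IV states the convergence results and the lower bound. Section V lists what remains open. All proofs are in the Appendix.

*Basic Notations:* The norm $\|\cdot\|$ is Euclidean, $e_l$ is a coordinate vector, and $\operatorname{Proj}_{\mathcal S}$ is the projection onto $\mathcal S$. We write $x=[x^i;x^{-i}]$ to single out player $i$, and $\mathbb 1_E$ for the indicator of an event $E$.

## II. Preliminaries

### A. Problem Formulation

Player $i\in\{1,\dots,N\}$ chooses $x^i\in\mathcal X^i\subset\mathbb R^{n^i}$ and incurs the cost $J^i(x)$. Let $\mathcal X=\prod_i\mathcal X^i$, $n=\sum_i n^i$ and $D=\operatorname{diam}\mathcal X>0$. The pseudogradient is $F(x)=[\nabla_{x^i}J^i(x)]_i$. The following assumption is in force throughout.

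**Assumption 1.** Each $\mathcal X^i$ is compact and convex, each $J^i$ is continuously differentiable on $\mathcal X$, and $F$ is $L$-Lipschitz on $\mathcal X$.

This is implied by Assumptions 1 and 2 of [1]. Passing to affine hulls and discarding players with only one action, we may suppose that $\mathcal X^i$ contains a ball with center $p^i$ and radius $r^i>0$.

In round $k=1,2,\dots$ the players choose $\hat X_k\in\mathcal X$, and player $i$ observes $J^i(\hat X_k)$. As in [1], they share the round counter and a parameter schedule. They have no labels, messages or common randomness.

### B. Regularity and Solution Concepts

A *critical point* (CP) is a point $x_*\in\mathcal X$ with $\langle F(x_*),x-x_*\rangle\ge0$ for all $x\in\mathcal X$. A CP exists, and every CP satisfies

$$x_*^i=\operatorname{Proj}_{\mathcal X^i}\big(x_*^i-\gamma F^i(x_*)\big)\qquad\text{for all }\gamma>0. \tag{1}$$

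CPs are the Nash equilibria when each cost is convex in its owner's action.

**Definition 1.** The game is

1. *monotone* if $\langle F(x)-F(y),x-y\rangle\ge0$ for all $x,y\in\mathcal X$, and *$\mu$-strongly monotone* if this quantity is at least $\mu\|x-y\|^2$;
2. *$\mu$-strongly pseudo-monotone* if $\langle F(y),x-y\rangle\ge0$ implies $\langle F(x),x-y\rangle\ge\mu\|x-y\|^2$;
3. *merely coherent* if $\langle F(x),x-x_*\rangle\ge0$ for every CP $x_*$ and every $x\in\mathcal X$;
4. *$\mu$-strongly stable* if some CP $x_*$ satisfies $\langle F(x),x-x_*\rangle\ge\mu\|x-x_*\|^2$ for all $x\in\mathcal X$.

Every pseudo-monotone game is merely coherent. Strong monotonicity implies strong pseudo-monotonicity, which implies strong stability, which forces the CP to be unique. Decreasing $\mu$ if necessary, we assume $0<\mu\le L$ and put $\kappa=L/\mu$. For monotone games we use the merit function

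$$\operatorname{Err}(x)=\max_{z\in\mathcal X}\langle F(z),x-z\rangle .$$

## III. Certified Finite Differences and Two Learning Algorithms

### A. Certified Probes

A *slot* with base $x\in\mathcal X$ and accuracy $\omega\in(0,1]$ lasts three rounds. Put $\delta=\omega^3$ and define the *anchor* $\bar x^i=(1-\delta)x^i+\delta p^i$, following the feasibility adjustment of [2], [24]. At the start of the slot, each player decides either to rest or to probe one of its coordinates.

A resting player plays its anchor three times. A player probing coordinate $l$ privately draws $\alpha$ uniformly from $[1,2]$ and plays

$$\bar x^i,\qquad \bar x^i+\delta r^ie_l/\alpha,\qquad \bar x^i+\delta r^ie_l .$$

From the three observed costs $J_0,J_1,J_2$ it computes

$$Q_1=\frac{\alpha(J_1-J_0)}{\delta r^i},\qquad Q_2=\frac{J_2-J_0}{\delta r^i}.$$

It *accepts* the value $Q_1$ if $|Q_1-Q_2|\le\omega^2$. Call an accepted value *wrong* if $|Q_1-F^i_l(x)|>3\omega$.

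Every profile played in the slot has the form $(1-\delta)x+\delta w$ with $w\in\mathcal X$. It is therefore feasible and lies within $\delta D$ of $x$.

**Lemma 1.** Suppose $2LD\omega\le1$, and condition on the past and on which coordinates are probed.

1. If exactly one player probes, it accepts a value that is not wrong.
2. Any given player accepts a wrong value with probability at most $4\omega$.

*Proof.* See Appendix A.

### B. Estimating the Pseudogradient

A *frame* with base $x$, accuracy $\omega$ and nonnegative integer parameters $R,\Lambda$ consists of phases $h=R,R-1,\dots,0$. Phase $h$ has $24(2^h+\Lambda)$ slots, all with base $x$ and accuracy $\omega$. The number of slots in the frame is

$$S=24\big(2^{R+1}-1+(R+1)\Lambda\big).$$

A coordinate is *pending* until a value for it has been accepted in the current frame. In each slot of phase $h$, a player with $m^i$ pending coordinates probes the first of them with probability $\min\{1,m^i/2^{h+1}\}$, and otherwise rests. A player *finishes* if it has no pending coordinate at the end of the frame.

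**Lemma 2.** Suppose $2LD\omega\le1$ and $2^R\ge n$. Given the past, all players finish with probability at least $1-e^{-\Lambda}$. The probability that some wrong value is accepted is at most $4NS\omega$.

*Proof.* See Appendix A.

### C. The Learning Algorithms

The first algorithm is the extra-gradient method, except that a player who fails to finish a frame does not move.

**Algorithm 1 (player $i$).** Choose $X^i_0\in\mathcal X^i$. In iteration $j=0,1,\dots$, use the parameters $\gamma_j,R_j,\Lambda_j$ and the accuracy $\omega_j=2^{-j}$.

1. Run a frame with base $X^i_j$. If it finishes with the vector of accepted values $\tilde G^i$, set $Y^i_j=\operatorname{Proj}_{\mathcal X^i}(X^i_j-\gamma_j\tilde G^i)$. Otherwise set $Y^i_j=X^i_j$.
2. Run a frame with base $Y^i_j$. If it finishes with the vector $G^i$, set $X^i_{j+1}=\operatorname{Proj}_{\mathcal X^i}(X^i_j-\gamma_jG^i)$. Otherwise set $X^i_{j+1}=X^i_j$.

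Iteration $j$ takes $6S_j$ rounds, where $S_j$ is the number of slots in each of its frames. The *universal schedule*, which involves no constant of the game, is

$$\gamma_j=\frac1{\ln(j+3)},\qquad R_j=\lceil\log_2\ln(j+3)\rceil,\qquad \Lambda_j=\lceil2\ln(j+3)\rceil. \tag{2}$$

The second algorithm has no parameters. Each player halves its own step size whenever its movement exceeds an envelope.

**Algorithm 2 (player $i$).** Choose $X^i_1\in\mathcal X^i$, and set $g^i_1=0$ and $\ell^i_1=1$. For $t=1,2,\dots$:

1. Run one slot with base $X^i_t$ and accuracy $2^{-t}$. With probability $1/2$, probe a uniformly random coordinate. Otherwise rest.
2. If a value is accepted, clip it to $[-t,t]$ and overwrite the corresponding entry of $g^i_t$. Call the resulting table $g^i_{t+1}$, whether or not it changed.
3. With $\ell=\ell^i_t$, set $X^i_{t+1}=\operatorname{Proj}_{\mathcal X^i}(X^i_t-2^{-\ell}g^i_{t+1})$.
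4. If $\|X^i_{t+1}-X^i_t\|>\beta_\ell(t):=\exp(\ell^2-4^{-\ell}t)$, set $\ell^i_{t+1}=\ell+1$. Otherwise set $\ell^i_{t+1}=\ell$.

## IV. Convergence Properties and Optimality

All rates are in terms of the number of rounds $k$, including those spent on probing.

### A. Almost-Sure Convergence in Merely Coherent Games

**Theorem 1.** In a merely coherent game, the play $\hat X_k$ of Algorithm 1 with schedule (2) converges almost surely to a CP.

*Proof.* See Appendix C.

This removes the "plus" condition from [1, Thm. 1]. The same class is treated in [8], with a step size that depends on $L$.

### B. Ergodic Rate in Monotone Games

Let $\bar Y_j$ be the anchor played in the second frame of iteration $j$. Define $\check X_k=\sum_j\gamma_j\bar Y_j/\sum_j\gamma_j$, where the sums run over the iterations completed by round $k$.

**Theorem 2.** In a monotone game, Algorithm 1 with schedule (2) satisfies

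$$\mathbb E[\operatorname{Err}(\check X_k)]=O(k^{-1}\ln^3k).$$

*Proof.* See Appendix C.

### C. Geometric Rates in Strongly Pseudo-Monotone Games

**Theorem 3.** Consider a $\mu$-strongly stable game, for instance a $\mu$-strongly pseudo-monotone one.

(i) Run Algorithm 1 with $\gamma_j=1/(2L)$, $R_j=\lceil\log_2n\rceil$ and $\Lambda_j=\lceil\ln(34\kappa)\rceil$. An iteration then takes $H=O(n+\ln(2n)\ln(2\kappa))$ rounds, and for all $k$,

$$\mathbb E\|\hat X_k-x_*\|^2\le10D^2\exp\Big(-\frac{k-k_0}{4\kappa H}\Big),$$

where $k_0=O\big(H(\ln H+|\ln(LD)|)\big)$. The implied constants are absolute.

(ii) With schedule (2), Algorithm 1 satisfies $\mathbb E\|\hat X_k-x_*\|^2=O\big(\exp(-k/\ln^3k)\big)$.

*Proof.* See Appendix D.

In (i), upper bounds on $n$, $L$ and $1/\mu$ may replace the true values. Also, $H=O(n)$ whenever $\ln(2\kappa)\le n/\ln(2n)$. The bound does not depend on the cross derivatives $\nabla_{x^{-i}}J^i$.

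Part (ii) needs no knowledge of the game, but it falls just short of a geometric rate. Algorithm 2 closes this gap almost surely.

**Theorem 4.** In a strongly stable game, the play of Algorithm 2 satisfies

$$\limsup_{k\to\infty}\frac1k\ln\|\hat X_k-x_*\|<0\quad\text{almost surely}.$$

*Proof.* See Appendix E.

### D. A Matching Lower Bound

A *centralized algorithm* chooses $\hat X_k\in\mathcal X$ as a measurable function of a random seed and all players' previously observed costs. It may know $n$, $L$ and $\mu$.

**Theorem 5.** There is an absolute constant $m_0$ with the following property. Let $m\ge m_0$ and $n\ge m^8$ be integers. For every centralized algorithm and every $k$, there is an $n$-player game with $\mathcal X^i=[-1,1]$ and $C^\infty$ costs, which is $\frac1{2m}$-strongly monotone and has $L=2$, such that

$$\mathbb P\Big(\|\hat X_k-x_*\|\ge m^{-6}\exp\Big(-\frac{3000\,k}{nm}\Big)\Big)\ge\frac14 .$$

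*Proof.* See Appendix F.

Consider the $(2/\kappa)$-strongly pseudo-monotone games with $n$ players, $\mathcal X^i=[-1,1]$ and $L=2$. Let $\mathcal R_k(n,\kappa)$ be the infimum over algorithms of the supremum over these games of $\mathbb E\|\hat X_k-x_*\|^2$. Theorem 3(i), together with Theorem 5 for $m=\lfloor\kappa/4\rfloor$, gives the following.

**Corollary 1.** There are absolute constants $c,C,\kappa_0>0$ such that, for $\kappa_0\le\kappa\le n^{1/8}$,

$$\frac c{n\kappa}\le\liminf_{k\to\infty}\frac{-\ln\mathcal R_k(n,\kappa)}k\le\limsup_{k\to\infty}\frac{-\ln\mathcal R_k(n,\kappa)}k\le\frac C{n\kappa}.$$

This holds whether the infimum is over centralized algorithms or over anonymous uncoupled ones. It also holds with "strongly monotone" or "strongly stable" in place of "strongly pseudo-monotone".

## V. Conclusion and Future Directions

With exact bandit feedback, strongly pseudo-monotone games can be learned geometrically. In high dimension the optimal exponent has order $1/(n\kappa)$, and anonymity costs only a constant factor.

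Several questions remain open.

- For $\kappa>n^{1/8}$, Theorem 5 still applies with $m$ of order $n^{1/8}$ when $n$ is large, but it no longer matches Theorem 3.
- The hard games contain large terms that depend only on $x^{-i}$. Assumption 1 permits these, but a known bound on cross derivatives might allow a better exponent.
- Theorem 4 gives an almost-sure rate with no useful explicit exponent.
- Our probes use shrinking radii and exact observations. We make no claim for noisy feedback.

## Appendix

### A. Results on Certified Probes

*Proof of Lemma 1.* Let player $i$ probe coordinate $l$. Let $z_1,z_2$ be the other players' actions in the last two rounds of the slot, and put

$$\xi_s=\frac{J^i(\bar x^i;z_s)-J^i(\bar x)}{\delta r^i},\qquad s=1,2 .$$

Apply the mean value theorem in the probed coordinate. The intermediate points are within $\delta D$ of $x$, so

$$Q_1=F^i_l(x)+\alpha\xi_1+\epsilon_1,\qquad Q_2=F^i_l(x)+\xi_2+\epsilon_2,\qquad|\epsilon_s|\le LD\delta\le\omega^2/2 .$$

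If nobody else probes, then $\xi_1=\xi_2=0$, which proves the first claim.

For the second claim, condition also on the other players' random choices. This fixes $\xi_1,\xi_2$ and leaves $\alpha$ uniform. If $|\xi_1|\le\omega$, the error of $Q_1$ is at most $2\omega+\omega^2/2\le3\omega$. If $|\xi_1|>\omega$, acceptance requires $|\alpha\xi_1-\xi_2|\le2\omega^2$. This confines $\alpha$ to an interval of length at most $4\omega$. ∎

*Proof of Lemma 2.* The bound on wrong values follows from Lemma 1 and a union bound.

Let $m=\sum_im^i$, which never increases, and suppose that phase $h$ starts with $m\le2^h$. While $m>2^{h-1}$, the probing probabilities sum to $P=m/2^{h+1}\in(1/4,1/2]$. Exactly one player then probes with probability at least $P(1-P)\ge3/16$, and in that case $m$ decreases.

If the phase ends with $m>2^{h-1}$, fewer than $2^h$ of its slots decreased $m$. Compare with a binomial variable having $24(2^h+\Lambda)$ trials and success probability $3/16$. Its mean $\nu=\frac92(2^h+\Lambda)$ is at least $3\cdot2^h$. By the Chernoff bound, this event has probability at most $e^{-2\nu/9}=e^{-2^h-\Lambda}$.

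Since $\sum_{h\ge0}e^{-2^h}<1$, with probability at least $1-e^{-\Lambda}$ every phase $h$ ends with $m\le2^{h-1}$. For $h=0$ this means $m=0$. ∎

### B. One Iteration of Algorithm 1

Call $j$ *admissible* if $\gamma_jL\le1/2$, $2^{R_j}\ge n$ and $2LD\omega_j\le1$. Fix such a $j$.

Let $\mathcal W_j$ be the event that a wrong value is accepted in iteration $j$. Let $\mathcal I_j$ be the event that some player fails to finish one of the two frames. By Lemma 2, given the history before the iteration,

$$\mathbb P(\mathcal W_j)\le8NS_j\omega_j,\qquad\mathbb P(\mathcal I_j)\le2e^{-\Lambda_j}. \tag{3}$$

Write $\gamma=\gamma_j$ and $\varepsilon_j=3\sqrt n\,\omega_j$. We repeatedly use the elementary implication

$$0\le a\le D,\quad a\le b+c,\quad b,c\ge0\quad\Longrightarrow\quad a^2\le b^2+2Dc. \tag{4}$$

*Successful iterations.* Define the exact extra-gradient points

$$y_j=\operatorname{Proj}_{\mathcal X}(X_j-\gamma F(X_j)),\qquad x_j^+=\operatorname{Proj}_{\mathcal X}(X_j-\gamma F(y_j)).$$

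For $z\in\mathcal X$, add the two projection inequalities

$$\langle X_j-\gamma F(y_j)-x_j^+,\,z-x_j^+\rangle\le0,\qquad\langle X_j-\gamma F(X_j)-y_j,\,x_j^+-y_j\rangle\le0,$$

and use

$$2\gamma\langle F(X_j)-F(y_j),x_j^+-y_j\rangle\le\tfrac14\|X_j-y_j\|^2+\|x_j^+-y_j\|^2 .$$

This gives the classical estimate

$$\|x_j^+-z\|^2\le\|X_j-z\|^2-2\gamma\langle F(y_j),y_j-z\rangle-\tfrac34\|X_j-y_j\|^2 .$$

Outside $\mathcal W_j\cup\mathcal I_j$, nonexpansiveness of the projection gives $\|Y_j-y_j\|\le\gamma\varepsilon_j$ and $\|X_{j+1}-x_j^+\|\le\frac32\gamma\varepsilon_j$. By (4), for all $z\in\mathcal X$,

$$\|X_{j+1}-z\|^2\le\|X_j-z\|^2-2\gamma\langle F(y_j),y_j-z\rangle-\tfrac34\|X_j-y_j\|^2+3D\gamma\varepsilon_j. \tag{5}$$

*Iterations without wrong values.* Let $x_*$ be a CP and put $d_j=\|X_j-x_*\|$. Outside $\mathcal W_j$, each player either stays put or takes a projected step with an accurate estimate. In both cases (1) gives

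$$\|Y^i_j-x_*^i\|\le\|X^i_j-x^i_*\|+\gamma\|F^i(X_j)-F^i(x_*)\|+3\gamma\sqrt{n^i}\,\omega_j .$$

The same bound holds for $X^i_{j+1}$, with $F^i(Y_j)$ in place of $F^i(X_j)$. Combining the players by the triangle inequality,

$$\|Y_j-x_*\|\le\tfrac32d_j+\gamma\varepsilon_j,\qquad d_{j+1}\le\big(1+\tfrac32\gamma L\big)d_j+\tfrac32\gamma\varepsilon_j. \tag{6}$$

### C. Merely Coherent and Monotone Games

Under schedule (2), all large $j$ are admissible and $S_j=O(\ln j\,\ln\ln j)$. Hence, for large $k$, round $k$ lies in an iteration $j$ with

$$\frac{ck}{\ln k\,\ln\ln k}\le j\le k, \tag{7}$$

where $c>0$ is absolute. Call $j$ *bad* if it is not admissible or if $\mathcal W_j\cup\mathcal I_j$ occurs. By (3), the expected number of bad iterations is finite.

*Proof of Theorem 1.* Almost surely, (5) holds for all large $j$. Take $z$ to be any CP. Coherence and the summability of $\gamma_j\varepsilon_j$ show that $\|X_j-z\|$ converges and that $\sum_j\|X_j-y_j\|^2<\infty$.

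Since $\sum_j\gamma_j^2=\infty$, there is a subsequence along which $\|X_j-y_j\|/\gamma_j\to0$ and $X_j$ tends to a point $x_\infty$. Passing to the limit in

$$\langle F(X_j),x-y_j\rangle\ge\gamma_j^{-1}\langle X_j-y_j,x-y_j\rangle,\qquad x\in\mathcal X,$$

shows that $x_\infty$ is a CP. Therefore $\|X_j-x_\infty\|$ converges, and its limit is zero. Finally $Y_j-X_j\to0$, and each profile played in iteration $j$ is within $D\omega_j^3$ of $X_j$ or $Y_j$. ∎

*Proof of Theorem 2.* Monotonicity gives $\langle F(y_j),y_j-z\rangle\ge\langle F(z),y_j-z\rangle$. By (5) and the boundedness of $F$ and $\mathcal X$, there is a constant $C$ such that, for all $j$ and all $z\in\mathcal X$,

$$2\gamma_j\langle F(z),\bar Y_j-z\rangle\le\|X_j-z\|^2-\|X_{j+1}-z\|^2+C\big(\omega_j+\mathbb 1_{j\text{ bad}}\big).$$

Sum over the completed iterations, maximize over $z$, and then take expectations. This gives $\mathbb E[\operatorname{Err}(\check X_k)]=O(1/\sum_j\gamma_j)$. By (7), $\sum_j\gamma_j=\Omega(k/\ln^3k)$. ∎

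### D. The Rate of Algorithm 1 in Strongly Stable Games

*Proof of Theorem 3.* Let $j$ be admissible, and suppose $e^{\Lambda_j}\ge34\kappa$. We use the inequality $a\|u\|^2+b\|v\|^2\ge\frac{ab}{a+b}\|u+v\|^2$ with $a=2\gamma_j\mu\le1$ and $b=3/4$. Together with strong stability, it gives

$$2\gamma_j\langle F(y_j),y_j-x_*\rangle+\tfrac34\|X_j-y_j\|^2\ge\tfrac67\gamma_j\mu\,d_j^2 .$$

Also $(1+\frac32\gamma_jL)^2\le1+5\gamma_jL$. Hence (4), (5) and (6) imply, on every sample path,

$$d_{j+1}^2\le\big(1-\tfrac67\gamma_j\mu+6\gamma_jL\,\mathbb 1_{\mathcal I_j}\big)d_j^2+3D\gamma_j\varepsilon_j+D^2\mathbb 1_{\mathcal W_j}.$$

Put $a_j=\mathbb E d_j^2$ and $\eta_j=(9D\sqrt n\,\gamma_j+8D^2NS_j)\,\omega_j$. Since $12Le^{-\Lambda_j}\le\frac5{14}\mu$, the conditional bounds (3) yield

$$a_{j+1}\le(1-\gamma_j\mu/2)\,a_j+\eta_j. \tag{8}$$

By (4) and (6), $\mathbb E\|Y_j-x_*\|^2\le\frac94a_j+\eta_j$. Thus every round $k$ of iteration $j$ satisfies

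$$\mathbb E\|\hat X_k-x_*\|^2\le\tfrac92a_j+2\eta_j+2D^2\omega_j^6\le\tfrac92a_j+3\eta_j. \tag{9}$$

(i) Here $S_j=S$ is constant, $H=6S$ and $\eta_j=\eta_02^{-j}$. Let $j_0$ be the first index with $2LD2^{-j_0}\le1$ and $\eta_{j_0}\le D^2/4$. Since $\eta_0/D^2=9\sqrt n/(2LD)+8NS$ and $N\le n\le H$, we have $j_0=O(\ln H+|\ln(LD)|)$.

Put $\rho=1-1/(4\kappa)\ge3/4$. Induction in (8), starting from $a_{j_0}\le D^2$, gives

$$a_{j_0+u}\le D^2(2\rho^u-2^{-u}),\qquad u\ge0 .$$

So the right side of (9) is at most $10D^2\rho^{\,j-j_0}$ for $j\ge j_0$. For $j<j_0$, use the trivial bound $D^2$ on the left side. Round $k$ lies in an iteration $j\ge k/H-1$, so the claim follows with $k_0=H(j_0+1)$.

(ii) Under schedule (2), inequalities (8) and (9) hold for all large $j$. Since $\eta_j$ decays geometrically and $\gamma_j\to0$,

$$a_j=O\Big(\exp\Big(-\frac\mu2\sum_{s<j}\gamma_s\Big)\Big)=O\Big(\exp\Big(-\frac{\mu j}{2\ln(j+3)}\Big)\Big).$$

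By (7), the exponent is at least of order $k/(\ln^2k\,\ln\ln k)$, which eventually exceeds $k/\ln^3k$. ∎

### E. The Rate of Algorithm 2

*Proof of Theorem 4.* In this proof, $C$ and $c$ denote positive constants depending only on the game, and $\mathcal F_t$ is the history before slot $t$. Put $q=2^{-N}/n$, $d_t=\|X_t-x_*\|$, $\Delta_t=X_{t+1}-X_t$, and

$$E_t=\|g_t-F(X_t)\|^2,\qquad\tilde E_t=\|g_{t+1}-F(X_t)\|^2,\qquad V_t=\sum_i2^{\ell^i_t}\|X^i_t-x^i_*\|^2 .$$

*Step 1: the table.* Each coordinate is the only one probed with probability at least $q$. For large $t$, Lemma 1 applies, clipping does not increase errors, and a clipped wrong value has error at most $2t$. Enlarging $C$ to cover small $t$, we obtain

$$\mathbb E[\tilde E_t\mid\mathcal F_t]\le(1-q)E_t+Ce^{-t/2}. \tag{10}$$

Young's inequality gives

$$E_{t+1}\le(1+q/2)\tilde E_t+(1+2/q)L^2\|\Delta_t\|^2. \tag{11}$$

By (1), $d_{t+1}\le d_t+\|g_{t+1}-F(x_*)\|$, and hence

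$$\|\Delta_t\|^2\le C(V_t+\tilde E_t). \tag{12}$$

*Step 2: descent.* Let $V'_t=\sum_i2^{\ell^i_t}\|X^i_{t+1}-x^i_*\|^2$. The projection inequality and strong stability give

$$V'_t-V_t+\sum_i2^{\ell^i_t}\|\Delta^i_t\|^2\le-2\langle g_{t+1},X_{t+1}-x_*\rangle\le-\mu d_{t+1}^2+E_{t+1}/\mu .$$

Define

$$b=\frac4{q\mu},\qquad b'=(b+1/\mu)(1+q/2),\qquad C_1=(b+1/\mu)(1+2/q)L^2 .$$

Then $b'(1-q)\le b(1-q/4)$. By (11),

$$V'_t+\mu d_{t+1}^2+bE_{t+1}\le V_t+b'\tilde E_t+\sum_i\big(C_1-2^{\ell^i_t}\big)\|\Delta^i_t\|^2. \tag{13}$$

Fix $\ell_*\ge1$ with $2^{\ell_*}\ge C_1$. If no level changes in slot $t$, then $V_{t+1}=V'_t$. In that case the last sum in (13) is at most $NC_1\beta_{\ell_*}(t)^2$, because $\beta_\ell(t)$ increases with $\ell$.

If some level changes, then $V_{t+1}\le2V'_t$, and by (12) the right side of (13) is at most $C(V_t+b'\tilde E_t)$.

With $s_t=\sum_i\ell^i_t$, there is therefore a constant $\Gamma\ge1$ such that in both cases

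$$\Gamma^{-s_{t+1}}\big(V_{t+1}+\mu d_{t+1}^2+bE_{t+1}\big)\le\Gamma^{-s_t}\big(V_t+b'\tilde E_t\big)+Ce^{-ct}. \tag{14}$$

*Step 3: the levels stay bounded.* Fix a large integer $m$ and put $\lambda=\mu2^{-m}$. Let $\mathcal A_t$ be the event that $\ell^i_t\le m$ for all $i$. These events decrease with $t$, and $\mu d_t^2\ge\lambda V_t$ on $\mathcal A_t$. Define

$$U_t=\Gamma^{-s_t}\big((1+\lambda)V_t+bE_t\big)\mathbb 1_{\mathcal A_t}.$$

Once $\lambda\le q/4$, inequalities (10) and (14) give

$$\mathbb EU_{t+1}\le(1+\lambda)^{-1}\mathbb EU_t+Ce^{-ct}.$$

If also $\lambda\le c/2$, it follows that $\mathbb EU_t\le Ce^{-\lambda t/2}$, with $C$ independent of $m$. Using (10) and (12) again, for all large $m$,

$$\mathbb E\big[(d_t^2+\|\Delta_t\|^2)\mathbb 1_{\mathcal A_t}\big]\le C\,\Gamma^{Nm}e^{-\lambda t/2}. \tag{15}$$

The event $\mathcal A_t\setminus\mathcal A_{t+1}$ requires $\|\Delta_t\|>\beta_m(t)$. By Markov's inequality, the probability that some level ever exceeds $m$ is at most

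$$C\,\Gamma^{Nm}e^{-2m^2}\sum_t\exp\big(-(\mu2^{-m-1}-2\cdot4^{-m})t\big)\le C\,2^m\Gamma^{Nm}e^{-2m^2}$$

for large $m$. This tends to zero. So almost surely there is a large $m$ for which $\mathcal A_t$ holds for all $t$.

For each large $m$, (15) shows that $\sum_te^{\lambda t/4}d_t^2\,\mathbb 1_{\mathcal A_t}$ is almost surely finite. Thus $d_t$ decays geometrically almost surely. Slot $t$ has three rounds, and its play lies within $D8^{-t}$ of $X_t$. ∎

### F. The Lower Bound

We prove Theorem 5 in three steps. We first hide a sequence of random paths among the players. We then show that these paths are slow to discover from unilateral cost differences. Finally, we add terms to the costs that conceal all other information.

Notation is local to this section, and $o(1)$ refers to $m\to\infty$, uniformly in $n\ge m^8$.

**Step 1: the pseudogradient.** Put

$$\theta=\frac1{12m},\quad K=\Big\lceil\frac{m\ln m}5\Big\rceil,\quad s_l=\Big(1-\frac1m\Big)^l,\quad\rho_0=\theta s_K,\quad\rho_1=7m^{3/2},$$

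and let $\lambda=\rho_0/\rho_1$ and $A=1+\lambda^{-2}$. Then $s_K=(1+o(1))m^{-1/5}$ and $A=O(m^{5.4})$. For large $m$,

$$\lambda\ge m^{-3},\qquad K^2A=o(n),\qquad K^3=o(n). \tag{16}$$

Choose smooth functions $\phi:\mathbb R\to[0,1]$ and $\chi:\mathbb R^n\to[0,1]$ as follows.

- The function $\phi$ equals $0$ on $(-\infty,\theta]$ and $1$ on $[1-\theta,\infty)$, with $0\le\phi'\le(1-3\theta)^{-1}$.
- The function $\chi$ equals $1$ for $\|z\|\le2\sqrt m$ and $0$ for $\|z\|\ge\rho_1$, with $\|\nabla\chi\|\le1/(4m^{3/2})$.

For an injection $\pi:\{1,\dots,K\}\to\{1,\dots,n\}$, define $v_\pi=\sum_ls_le_{\pi(l)}$ and

$$G_\pi(z)=\chi(z)\Big[s_1e_{\pi(1)}+\sum_{l=2}^Ks_l\,\phi\Big(\frac{z_{\pi(l-1)}}{s_{l-1}}\Big)e_{\pi(l)}\Big].$$

Call the $l$-th summand *link $l$*.

The bracket has norm at most $\sqrt m$. Its Jacobian has at most one nonzero entry in each row and column, and each such entry is at most $(1-\frac1m)/(1-\frac1{4m})\le1-\frac3{4m}$. Hence $G_\pi$ is $(1-\frac1{2m})$-Lipschitz. It vanishes for $\|z\|\ge\rho_1$, and it equals $v_\pi$ for $\|z-v_\pi\|\le\rho_0$.

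Given injections $\pi_1,\dots,\pi_B$, set $w_b=\lambda^{b-1}/\rho_1$, $c_1=0$ and $c_{b+1}=c_b+w_bv_{\pi_b}$. Let $\mathcal B_b$ be the open ball with center $c_b$ and radius $\lambda^{b-1}$. In the coordinates $z=(x-c_b)/w_b$,

$$\mathcal B_b=\{\|z\|<\rho_1\},\qquad\mathcal B_{b+1}=\{\|z-v_{\pi_b}\|<\rho_0\}.$$

In particular, these balls are nested. Define

$$T(x)=\sum_{b=1}^Bw_b\,G_{\pi_b}\Big(\frac{x-c_b}{w_b}\Big),\qquad F(x)=x-T(x),$$

and call the $b$-th summand of $T$ *block $b$*.

The derivative of block $b$ vanishes outside $\mathcal B_b\setminus\mathcal B_{b+1}$, and these sets are disjoint. So $T$ is $(1-\frac1{2m})$-Lipschitz, and $F$ is $2$-Lipschitz and $\frac1{2m}$-strongly monotone.

The point $x_*=c_{B+1}$ lies in every $\mathcal B_b$, so $T(x_*)=\sum_bw_bv_{\pi_b}=x_*$. Since $x_*\in\mathcal B_1\subset[-1,1]^n$, it is the unique CP.

The smooth costs

$$\tilde J^i(x)=\int_0^{x^i}F^i(u;x^{-i})\,du$$

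have pseudogradient $F$. Since $\|T\|\le1$, they satisfy $|\tilde J^i|\le2$ on the cube.

**Step 2: learning from unilateral differences.** Consider the following *difference oracle*. Whenever a new query $x$ and an earlier query $x'$ differ in exactly one coordinate $i$, it reports $\tilde J^i(x)-\tilde J^i(x')$. It reports nothing else.

Fix a deterministic algorithm for this oracle, and let $\pi_1,\dots,\pi_B$ be independent uniformly random injections. Say that $x$ *sees* $\mathcal B_b$ if some axis-parallel line through $x$ meets $\mathcal B_b$. Let $\tau_b$ be the first round whose query sees $\mathcal B_b$, so that $\tau_1\le\tau_2\le\cdots$.

Each report is an integral of $F^i$ along an axis-parallel segment. Block $b$ therefore contributes to a report only if both queries see $\mathcal B_b$. Put $t_*=\lceil nK/100\rceil$.

**Lemma F.1.** For large $m$ and each $b\le B$,

$$\mathbb P(\tau_b<\infty,\ \tau_{b+1}<\tau_b+t_*)\le1/4 .$$

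*Proof.* Condition on $\pi_1,\dots,\pi_{b-1}$. They determine $\tau_b$ and all queries up to and including that round. Assume $\tau_b<\infty$, and renumber that round as round $1$. Write $\pi=\pi_b$ and use the coordinates $z=(x-c_b)/w_b$.

For $0\le l\le K$, let *run $l$* be rounds $1,\dots,t_*$ of the algorithm when all later blocks are deleted and block $b$ retains only its first $l$ links. Run $l$ is determined by $\pi(1),\dots,\pi(l)$.

Call a coordinate $a$ *active* at a query $z$ if $z$ sees $\mathcal B_b$ and $z_a>\rho_0$. At most $A$ coordinates are active at any query, since all but one of its coordinates have squares summing to less than $\rho_1^2$.

A run *tests* the pair $(a,i)$ when it has made two queries, both with $a$ active, that differ exactly in coordinate $i$. For $l\ge2$, link $l$ cannot affect a report until $(\pi(l-1),\pi(l))$ has been tested.

We need one combinatorial fact: *if $a$ is active at $d$ queries, then at most $d$ pairs $(a,i)$ are tested.* To see this, form a graph on the distinct query points at which $a$ is active, with one witnessing edge for each tested $i$. A cycle would change some coordinate exactly once, which is impossible. So the graph is a forest.

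Set $\sigma_1=1$. For $l\ge2$, let $\sigma_l$ be the first round in which run $l-1$ tests $(\pi(l-1),\pi(l))$, and put $\sigma_l=t_*+1$ if there is none. Runs $l-1$ and $l$ make the same queries through round $\min\{\sigma_l,t_*\}$.

Let $d_l$ be the number of rounds of run $l-1$ in which $\pi(l)$ is active. Given that run, $\pi(l)$ is uniform over at least $n/2$ values, so $\mathbb Ed_l\le2At_*/n$.

For an integer $u\ge0$, run $l$ has $\pi(l)$ active at most $d_l+u$ times through round $\min\{\sigma_l+u,t_*\}$. Run $l$, $d_l$ and $\sigma_l$ are all determined by $\pi(1),\dots,\pi(l)$. Given these values, $\pi(l+1)$ is uniform over at least $n/2$ values. The combinatorial fact gives, for $1\le l<K$,

$$\mathbb P\big(\sigma_{l+1}\le\min\{\sigma_l+u,t_*\}\big)\le\frac{4At_*}{n^2}+\frac{2u}n. \tag{17}$$

First take $u=0$ and sum over $l$. By (16), with probability $1-o(1)$ the sequence $(\sigma_l)$ is nondecreasing.

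Next take $u=\lfloor n/40\rfloor$, so that the right side of (17) is at most $1/16$. By Markov's inequality, with probability at least $7/8$, at least half of the indices $l\le K-3$ satisfy $\sigma_{l+1}>\min\{\sigma_l+u,t_*\}$.

For large $m$ we have $u(K-3)/2\ge t_*$. These two events therefore imply

$$\sigma_{K-2}=\sigma_{K-1}=\sigma_K=t_*+1 .$$

Consequently, runs $K-3$ and $K$ make the same queries with probability at least $7/8-o(1)$.

A query $z$ that sees $\mathcal B_{b+1}$ differs from $v_\pi$ by less than $\rho_0$ in all but one coordinate. Its set $\{a:z_a>\rho_0\}$ then has at most $K+1$ elements, and contains at least two of $\pi(K-2),\pi(K-1),\pi(K)$. Run $K-3$ is determined without these three values. So the probability that one of its queries sees $\mathcal B_{b+1}$ is at most

$$3t_*\Big(\frac{2(K+1)}n\Big)^2=O(K^3/n)=o(1).$$

Finally, the true run has the same queries as run $K$ up to and including the first query that sees $\mathcal B_{b+1}$. The probability in the lemma is thus at most $1/8+o(1)$. ∎

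Take $B=2\lceil k/t_*\rceil$. By Lemma F.1 and Markov's inequality, with probability at least $1/2$ the event in the lemma occurs for at most $B/2$ indices $b$. In that case $\tau_{B+1}>k$, so $\hat X_k\notin\mathcal B_{B+1}$.

Since $B\le2+1000k/(nm\ln m)$, it follows from (16) that

$$\|\hat X_k-x_*\|\ge\lambda^B\ge m^{-6}\exp\Big(-\frac{3000\,k}{nm}\Big). \tag{18}$$

Now average over the random seed. For every randomized algorithm using the difference oracle, some fixed choice of $\pi_1,\dots,\pi_B$ makes (18) hold with probability at least $1/2$.

**Step 3: concealing the remaining information.** Take any centralized algorithm and put $\Sigma=20kn$. We compare three ways of supplying its observations during $k$ rounds.

*Experiment I.* If $\hat X_t^{-i}$ has not occurred before, supply $\Sigma\zeta$ as player $i$'s cost, where $\zeta$ is a fresh standard normal variable. If $\hat X^{-i}_t=\hat X^{-i}_s$ for some $s<t$, supply the value given in round $s$ plus $\tilde J^i(\hat X_t)-\tilde J^i(\hat X_s)$.

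This defines a randomized algorithm for the difference oracle. Fix $\pi_1,\dots,\pi_B$ for which (18) has probability at least $1/2$.

*Experiment II.* Proceed in the same way, but supply $\tilde J^i(\hat X_t)+\Sigma\zeta$ when $\hat X^{-i}_t$ is new. The total variation distance between the normal laws $\mathcal N(a,\Sigma^2)$ and $\mathcal N(0,\Sigma^2)$ is at most $|a|/\Sigma$. The two experiments can therefore be coupled to agree with probability at least $1-2kn/\Sigma=9/10$. So (18) has probability at least $2/5$ in Experiment II.

Choose $h>0$ so small that, with probability at least $9/10$ in Experiment II, the following separation holds: for every $i$, distinct vectors among $\hat X^{-i}_1,\dots,\hat X^{-i}_k$ are more than $h$ apart.

*Experiment III.* Choose finitely many smooth functions $\psi_\nu$ on $\mathbb R^{n-1}$, with supports of diameter at most $h$, such that $\sum_\nu\psi_\nu^2=1$ on $[-1,1]^{n-1}$. With independent standard normal variables $\zeta^i_\nu$, supply the true values of the costs

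$$J^i(x)=\tilde J^i(x)+\Sigma\sum_\nu\zeta^i_\nu\,\psi_\nu(x^{-i}).$$

These costs are smooth and have pseudogradient $F$.

As long as separation holds, a new vector $\hat X_t^{-i}$ involves only coefficients $\zeta^i_\nu$ that have entered no earlier observation. The sum over $\nu$ is then a fresh standard normal variable. A repeated vector reproduces its earlier sum. Hence Experiments II and III can be coupled to agree until separation first fails.

It follows that (18) has probability at least $3/10$ in Experiment III. Some deterministic choice of the coefficients $\zeta^i_\nu$ therefore gives a game in which (18) has probability at least $1/4$. This proves Theorem 5. ∎
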